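# A Chang–Wilson–Wolff inequality for elliptic measure and the endpoint Dirichlet problem under the square Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the elliptic measures $\omega_0,\omega_1$ of two real divergence form operators with measurable, possibly non-symmetric coefficients, in a uniform domain with the capacity density condition. We prove that $\log(d\omega_1/d\omega_0)$ has Gaussian tails on every set where a Littlewood–Paley square function of the difference of the coefficients is bounded. The difference must be small in the supremum norm, unless the square function is bounded on the whole boundary. We then determine, for every square Dini modulus, the integrability of the boundary data needed to solve the Dirichlet problem. The answer is an explicit Orlicz class, optimal up to the constant in the exponent. This fills the gap between the Dini theory, which allows $L^1$ data, and the theory begun by Fabes, Jerison and Kenig, which allows $L^p$ data for $p>1$.

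**Keywords:** elliptic measure; square Dini condition; exponential square integrability; Dirichlet problem; Orlicz space.

**MSC:** 35J25, 42B37, 31B35.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb R^{n+1}$ be a bounded domain of diameter $1$. For $X\in\Omega$, let $\delta(X)=\operatorname{dist}(X,\partial\Omega)$ and let $\hat X$ be a nearest boundary point, chosen measurably. For $x\in\partial\Omega$ put $\Delta(x,r)=B(x,r)\cap\partial\Omega$, and put $\Delta_X=\Delta(\hat X,\delta(X))$.

As in [1], we assume that $\Omega$ satisfies the interior corkscrew, Harnack chain and capacity density conditions. Lipschitz and NTA domains are examples. We write $X_\Delta$ for a corkscrew point of $\Delta$. We fix a corkscrew point $X_0$ of a surface ball of radius $1$, and use it also for all larger surface balls.

Fix $\Lambda\ge1$. A real measurable matrix $A$ on $\Omega$ is *elliptic* if $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. Let $A_0,A_1$ be elliptic, let $\omega_i^X$ be the elliptic measure of $L_i=-\operatorname{div}A_i\nabla$, and write $\omega_i=\omega_i^{X_0}$. The Dirichlet problem for $L_1$ with datum $f$ is solved by
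$$u(X)=\int_{\partial\Omega}f\,d\omega_1^X\tag{1.1}$$
whenever the integral converges. The disagreement of the two operators is
$$\varrho(Y)=\|A_1-A_0\|_{L^\infty(B(Y,\delta(Y)/2))}.$$
We write $k=d\omega_1/d\omega_0$ where this makes sense, and $k_\Delta=\omega_1(\Delta)/\omega_0(\Delta)$.

The model hypothesis is
$$|A_1(Y)-A_0(Y)|\le\vartheta(\delta(Y))\quad\text{a.e.},\tag{1.2}$$
with $\vartheta:(0,1]\to[0,\infty)$ nondecreasing. We ask how large $k$ can be, or equivalently how integrable $f$ must be with respect to $\omega_0$ for (1.1) to converge.

Under the Dini condition $\int_0^1\vartheta\,dt/t<\infty$, the density is bounded and $L^1$ data are allowed. See Grüter and Widman [22] for regular operators and Ancona [2] for general comparison theorems.

Fabes, Jerison and Kenig [14] identified the square Dini condition $\int_0^1\vartheta^2dt/t<\infty$ as the threshold for absolute continuity. Without it the measures can be singular [5, 14]. Dahlberg [11], Fefferman [16], and Fefferman, Kenig and Pipher [17] developed this into a perturbation theory, which now covers rough domains [1, 7, 8, 19]. Under the square Dini condition, the theory gives $k\in L^q$ for every finite $q$ and, in its asymptotic forms, $\log k\in\mathrm{VMO}$ [3, 4, 13, 25]. These results do not identify the endpoint class.

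A related gap concerns Fefferman's hypothesis that the conical square function of $\varrho$ is bounded. It gives $k\in L^q$ for some $q>1$, and for a prescribed $q$ when the bound is small [1, 16]. A large bound does not preserve the reverse Hölder exponent [17]. For harmonic functions, in contrast, a bounded square function forces exponential square integrability, by the theorem of Chang, Wilson and Wolff [10].

The closest estimates of that kind concern planar quasiconformal maps and measures with a small doubling defect [9, 12, 21]. The asymptotic formula of Kozlov and Maz'ya [24] is also relevant, but it needs a constant coefficient reference operator and a flat boundary.

We prove an inequality of Chang–Wilson–Wolff type for an arbitrary $L_0$. It uses a square function $S$ of $g^*_\lambda$ type, defined in (3.1). When $\|\varrho\|_\infty$ is small, it reads
$$\omega_0\big(\{x\in\Delta:\ |\log(k/k_\Delta)|>\lambda,\ S\le M\}\big)\le2e^{-c\lambda^2/M^2}\omega_0(\Delta),\qquad\lambda\ge C(1+M^2).$$
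When $S$ is bounded, $\log k$ is exponentially square integrable without any smallness.

Under (1.2), we show that the Dirichlet problem is solvable for data with $|f|\exp(\mu K(\log^+|f|))\in L^1(\omega_0)$ and $\mu$ large, where
$$K(s)\approx\int_{e^{-s}}^1\vartheta\,\frac{dt}t+\Big(s\int_0^{e^{-s}}\vartheta^2\,\frac{dt}t\Big)^{1/2}.$$
For every square Dini modulus that is not Dini, this statement fails when $\mu$ is small. We have not seen the endpoint question printed as a conjecture, and we know of no earlier answer to it.

Section 2 contains the estimate on which everything rests. Sections 3 to 6 apply it under four different hypotheses, and Section 7 lists the resulting classes of data.

## 2. The strategy and three basic propositions

For a Borel set $E\subset\Delta$, define
$$\ell_i=\ell_i(E,\Delta)=\log\frac{\omega_i(\Delta)}{\omega_i(E)},\qquad i=0,1.$$
Our aim is to bound $|\ell_1-\ell_0|$. We apply a convex test function, homogeneous of degree $1+\tau$, to the two solutions with the same datum. Its convexity absorbs the gradient terms and leaves a potential of size $\min(\varrho^2/\tau,\varrho)/\delta^2$. We then absorb this potential with a weight that solves a differential equation in the scale. At the end we optimize over $\tau$.

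This use of a convex test function and a differential equation appears for backward SDEs in [15]. Our exponential weight is of the kind found by Frazier, Nazarov and Verbitsky [20] for Schrödinger operators. No result of these two papers is needed.

### 2.1. Kernel bounds

Let $L$ be an elliptic operator with elliptic measure $\omega=\omega^{X_0}$ and Green function $G$, where $LG(\cdot,Y)=\delta_Y$. We use the interior Harnack inequality, the maximum principle and the following standard facts. See [6, 22, 23], and [1, §2] and [19, §2] for the present generality. Here $\Delta=\Delta(x,r)$.

- **(F1)** $\omega(\Delta(x,2r))\lesssim\omega(\Delta)$.
- **(F2)** $\omega^{X_\Delta}(E)\approx\omega(E)/\omega(\Delta)$ for $E\subset\Delta$.
- **(F3)** $G(X,Y)\lesssim|X-Y|^{1-n}$, and the reverse bound holds when $|X-Y|\le\frac34\delta(X)$. Also $G(X,X_\Delta)\approx r^{1-n}\omega^X(\Delta)$ for $X\notin B(x,2r)$.
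- **(F4)** Every boundary point is regular. There is $\alpha\in(0,1]$ such that, if $v\ge0$ solves $Lv=0$ in $B(x,2r)\cap\Omega$ and vanishes continuously on $\Delta(x,2r)$, then $v(X)\lesssim(\delta(X)/r)^\alpha v(X_\Delta)$ in $B(x,r)\cap\Omega$.

These constants, including $\alpha$, depend only on $n$, $\Lambda$ and the geometric constants of $\Omega$. Fix $\beta\in(0,\alpha)$. Unless stated otherwise, all constants depend only on these data and on $\beta$.

With $d=d(X,Y)=\delta(X)+\delta(Y)+|X-Y|$, set
$$P_\gamma(X,x)=\frac{(\delta(X)/|X-x|)^\gamma}{\omega(\Delta(x,|X-x|))},\qquad
\Gamma(X,Y)=\frac{(\delta(X)/d)^\alpha}{\omega(\Delta(\hat X,d))},\qquad
dm(Y)=\frac{\omega(\Delta_Y)}{\delta(Y)^{n+1}}\,dY.$$

**Lemma 2.1.**

(i) $d\omega^X/d\omega\lesssim P_\alpha(X,\cdot)$.

(ii) $G(X,Y)\lesssim\delta(Y)^{1-n}\omega(\Delta_Y)\Gamma(X,Y)$ if $|X-Y|\ge\delta(X)/2$.

(iii) There is $C_1$ such that, for all $x\in\partial\Omega$, $r>0$ and $X\in\Omega$,
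$$\int_{r\le|Y-x|<2r}P_\beta(Y,x)\,dm\le C_1,\qquad\int_{r\le\delta(Y)<2r}P_\beta(Y,x)\,dm\le C_1,\tag{2.1}$$
$$\int_\Omega\Gamma(X,Y)\delta(Y)^\beta\,dm(Y)\le C_1\delta(X)^\beta.\tag{2.2}$$

*Proof.* In (i), let $R=|X-x|$ and $v=\omega^{(\cdot)}(\Delta(x,r))$ with $r\ll R$. In (ii), let $R=|X-Y|\approx d$ and $v=G(\cdot,Y)$. If $\delta(X)\le R/10$, let $Z$ be a corkscrew point of $\Delta(\hat X,R/4)$. Otherwise let $Z=X$. In both cases $\delta(Z)\approx R$, and (F4) gives
$$v(X)\lesssim(\delta(X)/R)^\alpha v(Z).$$

In (i), a Harnack chain and (F2) give $v(Z)\approx\omega(\Delta(x,r))/\omega(\Delta(x,R))$, and we let $r\to0$. In (ii) we have $|Z-Y|\approx R$. If $\delta(Y)\le cR$ with $c$ small, then (F1)–(F3) and Harnack chains give
$$v(Z)\approx\delta(Y)^{1-n}\omega^Z(\Delta_Y)\approx\delta(Y)^{1-n}\frac{\omega(\Delta_Y)}{\omega(\Delta(\hat X,d))}.$$
If $\delta(Y)>cR$, the last expression is comparable to $R^{1-n}$, which bounds $v(Z)$ by (F3).

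For (iii), let $Y\in B(x,R)$ and $y\in\Delta_Y$. Then $|y-Y|<2\delta(Y)$ and $|y-x|<3R$. Fubini's theorem and (F1) therefore give
$$m(\{Y\in B(x,R):t\le\delta(Y)<2t\})\lesssim\omega(\Delta(x,R)).\tag{2.3}$$
Summing over dyadic $t\le R$, we obtain
$$\int_{B(x,R)}\delta^\beta\,dm\lesssim R^\beta\omega(\Delta(x,R)).$$
This proves the first bound in (2.1). It also shows that the region $2^i\delta(X)\le d<2^{i+1}\delta(X)$, $i\ge0$, contributes at most $C2^{i(\beta-\alpha)}\delta(X)^\beta$ to (2.2). Finally, by (2.3), the region $2^ir\le|Y-x|<2^{i+1}r$, $i\geq 0$, contributes at most $C2^{-i\beta}$ to the second integral in (2.1). ∎

From now on $G,P_\gamma,\Gamma,m$ are those of $L_0$. For $0<\tau\le\frac12$ put
$$\rho=\min(\varrho^2/\tau,\varrho),\qquad
\Sigma(x,r)=\int_{|Y-x|<r}\rho(Y)P_\beta(Y,x)\,dm(Y),\qquad\Sigma(x)=\Sigma(x,\infty).$$
No constant below depends on $\tau$.

### 2.2. The test functions

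**Proposition 2.2.** Let $f$ be positive and Lipschitz on $\overline\Omega$. Put $u_i(X)=\int f\,d\omega_i^X$ and $H(X)=\int f^{1+\tau}d\omega_0^X$. Let $F$ be either $u_1^{1+\tau}$ or $u_0^2u_1^{\tau-1}$. Then
$$F(X)\le C_0H(X)+C_0\int_\Omega\Gamma(X,Y)\rho(Y)F(Y)\,dm(Y),\qquad X\in\Omega.$$

*Proof.* Let $B=B(X,\delta(X)/8)$ and $W(Y)=|B|^{-1}\int_BG(Z,Y)\,dZ$. Then $W\in H_0^1\cap L^\infty$, and
$$\int_\Omega A_0\nabla\varphi\cdot\nabla W=\frac1{|B|}\int_B\varphi,\qquad\varphi\in H_0^1(\Omega).$$

Write $F=u_0^au_1^b$, so that $a+b=1+\tau$. The functions $u_i$ lie between $\min f$ and $\max f$, and $u_i-f\in H_0^1$. Hence $F-H\in H_0^1$. With $F_0=aF/u_0$ and $F_1=bF/u_1$, we also have $F_iW\in H^1_0$.

Test $L_0H=0$ with $W$, and test $L_iu_i=0$ with $F_iW$. With $D=A_1-A_0$, this gives
$$\frac1{|B|}\int_B(F-H)=\int A_0\nabla F\cdot\nabla W=-\int D\nabla u_1\cdot\nabla(F_1W)-\int WQ,\tag{2.4}$$
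where $Q=A_0\nabla u_0\cdot\nabla F_0+A_0\nabla u_1\cdot\nabla F_1$.

Let $y=\nabla\log u_0$ and $z=\nabla\log u_1$. In the inner product defined by the symmetric part of $A_0$,
$$Q/F=a(a-1)\|y\|^2+2ab\langle y,z\rangle+b(b-1)\|z\|^2.$$
For the two choices of $F$, this equals, respectively,
$$\tau(1+\tau)\|z\|^2\qquad\text{and}\qquad2\|y-(1-\tau)z\|^2+\tau(1-\tau)\|z\|^2.$$
Thus $Q\ge\tau F|z|^2/(2\Lambda)$.

Put $\Theta=|y|+|z|+|\nabla\log W|$. Then
$$|D\nabla u_1\cdot\nabla(F_1W)|=|b|FW\,\big|Dz\cdot(ay+(b-1)z+\nabla\log W)\big|\le3FW|D||z|\Theta.$$
We may either maximize over $|z|$ or use $|z|\le\Theta$. Taking the better of the two bounds,
$$3|D||z|\Theta-\frac{\tau|z|^2}{2\Lambda}\lesssim\Theta^2\min(|D|^2/\tau,|D|).$$
So (2.4) is at most $C\int e$, where $e=FW\Theta^2\min(|D|^2/\tau,|D|)$.

Let $B_Y=B(Y,\delta(Y)/20)$. By Fubini's theorem,
$$\int_\Omega e\lesssim\int_\Omega\frac1{|B_Y|}\int_{B_Y}e\ dY.$$
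By (F3), $W\approx\delta(X)^{1-n}$ on $4B$. If $2B_Y$ meets $B$, then $B_Y\subset4B$. Otherwise $W$ is an adjoint solution in $2B_Y$. In both cases $W\approx W(Y)$ on $B_Y$. On $B_Y$ we also have $F\approx F(Y)$ and $|D|\le\varrho(Y)$.

Each of $u_0,u_1,W$ is a positive supersolution of an elliptic operator. The logarithmic Caccioppoli inequality therefore bounds the mean of $\Theta^2$ over $B_Y$ by $C\delta(Y)^{-2}$. Hence
$$\frac1{|B|}\int_B(F-H)\lesssim\int_\Omega FW\rho\,\delta^{-2}\,dY.$$

Finally, $W(Y)\lesssim\delta(Y)^{1-n}\omega_0(\Delta_Y)\Gamma(X,Y)$. This follows from (F1) on $4B$, and from Harnack's inequality and Lemma 2.1(ii) elsewhere. Since $F\approx F(X)$ and $H\approx H(X)$ on $B$, the proposition follows. ∎

### 2.3. The weight

**Proposition 2.3.** Suppose that $\varrho\le\varepsilon$ and that $\varrho$ vanishes near $\partial\Omega$. Let $N>0$ satisfy $NC_1\varepsilon\le\beta\log2$. For $x\in\partial\Omega$ put
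$$v_x(X)=P_\beta(X,x)\exp\big(N\Sigma(x,|X-x|)\big).$$
Then, with $C_2$ independent of $N$ and $\varepsilon$,
$$\int_\Omega\Gamma(X,Y)\rho(Y)v_x(Y)\,dm(Y)\le C_2\Big(\frac1N+\varepsilon\Big)v_x(X).$$

*Proof.* Let $R=|X-x|$ and $r=|Y-x|$. If $r<R/2$, then $d(X,Y)\approx R$, so $\Gamma(X,Y)\lesssim P_\beta(X,x)$. The function $\Sigma(x,\cdot)$ is finite, continuous and nondecreasing. This region therefore contributes at most
$$CP_\beta(X,x)\int_0^{R/2}e^{N\Sigma(x,r)}\,d_r\Sigma(x,r)\le\frac CN\,v_x(X).$$

If $r\ge R/2$, then (2.1) and $\rho\le\varepsilon$ give
$$\Sigma(x,r)\le\Sigma(x,R)+C_1\varepsilon\log_2(2r/R).$$
Hence $e^{N\Sigma(x,r)}\le(2r/R)^\beta e^{N\Sigma(x,R)}$. By (F1) it follows that
$$v_x(Y)\lesssim(\delta(Y)/\delta(X))^\beta v_x(X).$$
By (2.2), this region contributes at most $C\varepsilon v_x(X)$. ∎

We now fix
$$N=4C_0C_2,\qquad\varepsilon_0=\min\Big(\frac1N,\frac{\beta\log2}{NC_1}\Big).$$

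### 2.4. The comparison of the two measures

**Proposition 2.4.** Suppose that $\varrho\le\varepsilon_0$. Let $0<\tau\le\frac12$, and let $E\subset\Delta$ be a Borel set with $M_\tau:=\sup_E\Sigma<\infty$. Then either $\omega_0(E)=\omega_1(E)=0$, or both are positive and
$$|\ell_1-\ell_0|\le2\tau\ell_0+C(1+M_\tau).\tag{2.5}$$

*Proof.* **Step 1: perturbations with compact support.** Assume first that $\varrho$ vanishes near $\partial\Omega$. With the notation of Proposition 2.2, put
$$\Phi(X)=\int f(x)^{1+\tau}v_x(X)\,d\omega_0(x).$$
Lemma 2.1(i) gives $H\lesssim\Phi$. Since $\Phi\ge\delta^\beta\min f^{1+\tau}$, the supremum $\kappa$ of $F/\Phi$ over the support of $\rho$ is finite. Propositions 2.2 and 2.3 and Fubini's theorem give $F\le(C+\kappa/2)\Phi$ in $\Omega$. Thus $\kappa\le2C$, and
$$\max\{u_1^{1+\tau},\,u_0^2u_1^{\tau-1}\}(X)\lesssim\int f^{1+\tau}P_\beta(X,\cdot)\,e^{N\Sigma}\,d\omega_0.\tag{2.6}$$

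**Step 2: truncation.** In the general case, let $E$ be compact and nonempty, and let $X=X_\Delta$. Define $A^j=A_1$ in $\Omega_j=\{\delta>2^{-j}\}$ and $A^j=A_0$ elsewhere. Let $\omega^{j,Y}$ be its elliptic measure, and let $\Sigma^j$ be the function $\Sigma$ of the pair $(A_0,A^j)$. The disagreement of this pair is at most $\varrho$, and it vanishes where $\delta\le2^{-j-1}$. Set
$$f_j=(1+2^j\operatorname{dist}(\cdot,E))^{-\alpha},\qquad U_j(Y)=\int f_j\,d\omega^{j,Y},$$
$$I_j=\int f_j^{1+\tau}P_\beta(X,\cdot)\,e^{N\Sigma^j}d\omega_0.$$
Since $f_j\ge\mathbf 1_E$, (2.6) gives
$$U_j(X)^{1+\tau}\lesssim I_j,\qquad\omega_0^X(E)^2\lesssim U_j(X)^{1-\tau}I_j.\tag{2.7}$$
We pass to the limit using three claims.

*(a) $\omega_1^Y(E)\lesssim U_j(Y)$ in $\Omega_j$.* Let $\delta(Y)=2^{-j}$. By (F4) and the bound $\omega_1^{(\cdot)}(E)\le1$, we have $\omega_1^Y(E)\lesssim f_j(\hat Y)$. On the other hand, $f_j\approx f_j(\hat Y)$ on $\Delta_Y$, and $\omega^{j,Y}(\Delta_Y)\gtrsim1$ by (F2) and Harnack's inequality. So the claim holds on $\partial\Omega_j$. Both sides are $L_1$-solutions in $\Omega_j$, and the maximum principle applies.

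*(b) $\limsup_jU_j(X)\le\omega_1^X(E)$.* Let $u^j$ and $u_1$ be the solutions for $A^j$ and $A_1$ with a fixed Lipschitz datum. Then
$$\|\nabla(u^j-u_1)\|_2\le\Lambda\|(A^j-A_1)\nabla u_1\|_2\to0.$$
The difference lies in $H_0^1$ and is an $L_1$-solution near $X$ for large $j$, so $u^j(X)\to u_1(X)$. Apply this to the datum $f_i$, which dominates $f_j$ for $j\ge i$, and then let $i\to\infty$.

*(c) $\limsup_jI_j\lesssim e^{CM_\tau}\omega_0(E)/\omega_0(\Delta)$.* Let $y\in\partial\Omega$, let $x\in E$ be nearest to $y$, and put $r=\max(|x-y|,2^{-j})$. If $|Y-y|\ge r$, then $|Y-x|\le2|Y-y|$, and (F1) gives $P_\beta(Y,y)\lesssim P_\beta(Y,x)$. The rest of the integral defining $\Sigma^j(y)$ is taken over $2^{-j-1}\le|Y-y|<r$. By (2.1),
$$\Sigma^j(y)\le CM_\tau+C_1\varepsilon_0\big(2+\log_2(1+2^j\operatorname{dist}(y,E))\big).$$
By the choice of $\varepsilon_0$,
$$f_j^{1+\tau}e^{N\Sigma^j}\lesssim e^{CM_\tau}(1+2^j\operatorname{dist}(\cdot,E))^{\beta-\alpha}.$$
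The last factor decreases to $\mathbf 1_E$. The function $P_\beta(X,\cdot)$ is bounded, and it is at most $C/\omega_0(\Delta)$ on $\Delta$. This proves (c).

**Step 3: the limit.** Put $a_i=\omega_i(E)/\omega_i(\Delta)$. From (2.7), the three claims and (F2),
$$a_1^{1+\tau}\le e^{C(1+M_\tau)}a_0,\qquad a_0\le e^{C(1+M_\tau)}a_1^{1-\tau}.$$
By inner regularity, these inequalities hold for Borel sets $E$ as well. They show that $a_0$ and $a_1$ vanish together. Taking logarithms gives (2.5). ∎

## 3. The case of a finite square function

Define
$$S(x)^2=\int_\Omega\varrho(Y)^2\Big(\frac{\delta(Y)}{|Y-x|}\Big)^\beta\frac{\omega_0(\Delta_Y)}{\omega_0(\Delta(x,|Y-x|))}\,\frac{dY}{\delta(Y)^{n+1}}.\tag{3.1}$$
When $\omega_0(\Delta(x,r))\approx r^n$, this is comparable to the Littlewood–Paley function $g_\lambda^*$ of $\varrho$ with $\lambda=1+\beta/n$. In this section we assume

**(A1)** $\varrho\le\varepsilon_0$ in $\Omega$.

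No Carleson condition is imposed, so $\omega_1$ may have a singular part.

**Theorem 3.1.** Under (A1), $\omega_0$ and $\omega_1$ are mutually absolutely continuous on $\{S<\infty\}$. If $M>0$, and $E\subset\Delta\cap\{S\le M\}$ is a Borel set with $\omega_0(E)>0$, then
$$\big|\sqrt{\ell_1}-\sqrt{\ell_0}\big|\le C(1+M).\tag{3.2}$$
Moreover, for $\lambda\ge C(1+M^2)$,
$$\omega_0\big(\{x\in\Delta:\ S\le M,\ |\log(k/k_\Delta)|>\lambda\}\big)\le2e^{-c\lambda^2/M^2}\omega_0(\Delta).\tag{3.3}$$

*Proof.* We have $\Sigma\le S^2/\tau$, so the first assertion follows from Proposition 2.4. Taking $\tau=\min(\frac12,M/\sqrt{\ell_0})$ in (2.5) gives
$$|\ell_1-\ell_0|\le C\big(1+M^2+M\sqrt{\ell_0}\big).\tag{3.4}$$
If $\sqrt{\ell_0}\ge1+M$, we divide by $\sqrt{\ell_0}+\sqrt{\ell_1}$ and obtain (3.2). Otherwise both square roots are at most $C(1+M)$.

Let $E_\pm=\{x\in\Delta:S\le M,\ \pm\log(k/k_\Delta)>\lambda\}$. If $\omega_0(E_\pm)>0$, then $|\ell_1-\ell_0|\ge\lambda$ for this set. For $\lambda$ in the stated range, (3.4) forces $\ell_0\ge c\lambda^2/M^2$. This is (3.3). ∎

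**Remark 3.2.** Qualitative absolute continuity under finiteness of the conical square function is studied in [7]. The new content of Theorem 3.1 is the Gaussian bound.

## 4. The case of a bounded square function

We now drop the smallness of $\varrho$ and assume

**(A2)** $S\le M$ on $\partial\Omega$ for some finite $M$.

**Theorem 4.1.** Under (A2), $\omega_0$ and $\omega_1$ are mutually absolutely continuous. There are $C,c>0$, depending also on $M$, such that
$$\big|\sqrt{\ell_1}-\sqrt{\ell_0}\big|\le C\tag{4.1}$$
for every $\Delta$ and every $E\subset\Delta$ of positive measure, and
$$\int_\Delta\exp\big(c\log^2(k/k_\Delta)\big)\,d\omega_0\le C\omega_0(\Delta).$$
In particular, $k$ satisfies the reverse Hölder inequality with every finite exponent.

*Proof.* Let $\beta'=(\alpha+\beta)/2$, and choose an integer $I$ with $2\Lambda/I\le\varepsilon_0(\beta')$. The matrices
$$A^{(i)}=A_0+\frac iI(A_1-A_0),\qquad0\le i\le I,\tag{4.2}$$
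are elliptic, and consecutive ones have disagreement $\varrho/I\le\varepsilon_0(\beta')$. We show by induction that $\omega^{(i)}$ is equivalent to $\omega_0$ and that (4.1) holds with $\ell^{(i)}$ in place of $\ell_1$. This is trivial for $i=0$.

Suppose that it holds for $i$. Then $\ell^{(i)}\ge(1-\eta)\ell_0-C_\eta$ for every $\eta>0$. Apply this to $E=\Delta_Y\subset\Delta(x,3|Y-x|)$. For this pair, (F1) gives $\ell_0\le C\log(2|Y-x|/\delta(Y))$. For small $\eta$ we obtain
$$\frac{\omega^{(i)}(\Delta_Y)}{\omega^{(i)}(\Delta(x,|Y-x|))}\lesssim\Big(\frac{|Y-x|}{\delta(Y)}\Big)^{\beta'-\beta}\frac{\omega_0(\Delta_Y)}{\omega_0(\Delta(x,|Y-x|))}.$$
Hence the square function of the pair $(A^{(i)},A^{(i+1)})$, formed with $\omega^{(i)}$ and $\beta'$, is at most $CM$. Now (3.2) gives the claim for $i+1$.

From (4.1) we get $|\ell_1-\ell_0|\le C(1+\sqrt{\ell_0})$. Gaussian tails follow as in the proof of (3.3), and they give the integral bound. ∎

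**Remark 4.2.** The function $S$ dominates the conical square function of $\varrho$. It cannot be replaced by the conical function in Theorem 4.1, because of the example in [17] mentioned in the introduction.

## 5. The case of a square Dini modulus

In this section we assume

**(A3)** Condition (1.2) holds, and $V(r):=\int_0^r\vartheta^2\,dt/t$ is finite for $r\le1$.

Constants may now depend on $V(1)$. For $s\ge0$ define
$$K(s)=\inf_{0<r\le1}\Big\{\int_r^1\vartheta\,\frac{dt}t+\sqrt{sV(r)}\Big\},\qquad\Psi_\mu(t)=t\exp\big(\mu K(\log^+t)\big).$$
A functional of this form governs the tails of Rademacher sums [26]. For a function $u$ on $\Omega$, let $u^*(x)=\sup\{|u(X)|:|X-x|<2\delta(X)\}$.

**Theorem 5.1.** Under (A3), $\omega_0$ and $\omega_1$ are mutually absolutely continuous, and the following statements hold.

(i) For every $\Delta$ and every $E\subset\Delta$ of positive measure,
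$$|\ell_1-\ell_0|\le C(1+K(\ell_0)).\tag{5.1}$$
Consequently, for $s\ge0$,
$$\omega_0\big(\{x\in\Delta:|\log(k/k_\Delta)|>C(1+K(s))\}\big)\le2e^{-s}\omega_0(\Delta).\tag{5.2}$$

(ii) There is $\mu>0$ such that, whenever $\Psi_\mu(|f|)\in L^1(\omega_0)$, formula (1.1) defines a solution of $L_1u=0$. This solution converges nontangentially to $f$ at $\omega_0$-a.e. point, and
$$\omega_0(\{u^*>\lambda\})\le C\int\Psi_\mu(|f|/\lambda)\,d\omega_0,\qquad\lambda>0.\tag{5.3}$$

We first record the properties of $K$.

**Lemma 5.2.** The function $K$ is nondecreasing, concave and subadditive. It satisfies $K(4s)\le2K(s)$ and $K(s)\le\sqrt{sV(1)}$, and $K(s)=o(\sqrt s)$ as $s\to\infty$. Moreover,
$$K(s)\le\int_{e^{-s}}^1\vartheta\,\frac{dt}t+\sqrt{sV(e^{-s})}\le3K(s).\tag{5.4}$$
In particular, $K$ is bounded if and only if $\vartheta$ is Dini.

*Proof.* Everything before (5.4), and the first inequality in (5.4), follows directly from the definition. Fix $r$, and let $\kappa$ be the expression inside the infimum. The Cauchy–Schwarz inequality gives
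$$s\vartheta(e^{-s})\le\int_{e^{-s}}^1\vartheta\,\frac{dt}t\le\kappa.$$
Therefore
$$sV(e^{-s})\le sV(r)+s\vartheta(e^{-s})\int_r^1\vartheta\,\frac{dt}t\le2\kappa^2.$$
This proves (5.4). Letting $r\to0$ in the definition gives $K\le\int_0^1\vartheta\,dt/t$, and the last assertion follows. ∎

*Proof of Theorem 5.1.* (i) Suppose first that $\varrho\le\varepsilon_0$. The function $g=\min(\vartheta^2/\tau,\vartheta)$ is nondecreasing, and $\delta\le\frac12$. Hence
$$\rho\le g(3\delta/2)\lesssim\int_{3\delta/2}^{2\delta}g\,\frac{dt}t.$$
By Fubini's theorem and the second bound in (2.1), for every $x$ and $r$,
$$\Sigma(x)\lesssim\int_0^1g\,\frac{dt}t\le\int_r^1\vartheta\,\frac{dt}t+\frac{V(r)}\tau.$$
Apply Proposition 2.4 with $\tau=\min(\frac12,\sqrt{V(r)/\ell_0})$, or let $\tau\to0$ if $V(r)=0$. Taking the infimum over $r$ gives (5.1).

In general, use the chain (4.2) with $2\Lambda/I\le\varepsilon_0$. Each consecutive pair satisfies (A3), so
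$$|\ell^{(i+1)}-\ell^{(i)}|\le C(1+K(\ell^{(i)})).$$
By Lemma 5.2 and induction, $\ell^{(i)}\lesssim1+\ell_0$, and then $K(\ell^{(i)})\lesssim1+K(\ell_0)$. Summing over $i$ proves (5.1).

Let $E_\pm=\{x\in\Delta:\pm\log(k/k_\Delta)>C(1+K(s))\}$, with the constant of (5.1). If this set has positive measure, (5.1) gives $K(\ell_0)>K(s)$, so $\ell_0>s$. This proves (5.2).

(ii) Fix $\Delta$. For $j\ge0$ let
$$E_j=\{x\in\Delta:e^j<|f|\le e^{j+1}\},\qquad a_{i,j}=\omega_i(E_j)/\omega_i(\Delta).$$
If $a_{0,j}\ge e^{-4j}$, then (5.1) gives $a_{1,j}\lesssim a_{0,j}e^{2CK(j)}$. Otherwise, (5.1) and $K(s)\lesssim\sqrt s$ give $a_{1,j}\lesssim a_{0,j}^{1/2}\le e^{-2j}$. Multiply by $e^{j+1}$ and sum. With $\mu=2C$ we obtain
$$\frac1{\omega_1(\Delta)}\int_\Delta|f|\,d\omega_1\lesssim1+\frac1{\omega_0(\Delta)}\int_\Delta\Psi_\mu(|f|)\,d\omega_0.\tag{5.5}$$
Thus $f\in L^1(\omega_1)$, and (1.1) is a solution by Harnack's inequality.

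Let $\mathcal M_i$ be the centered maximal operator of $\omega_i$, which is of weak type $(1,1)$. Lemma 2.1(i) for $L_1$, summed over dyadic annuli, gives $u^*\lesssim\mathcal M_1f$. The same holds for cones of any aperture. Continuous data are dense in $L^1(\omega_1)$, so $u$ converges nontangentially to $f$ at $\omega_1$-a.e. point, and hence at $\omega_0$-a.e. point.

By (5.5), $u^*\le C_*(1+\mathcal M_0\Psi_\mu(|f|))$. Therefore
$$\omega_0(\{u^*>2C_*\})\lesssim\int\Psi_\mu(|f|)\,d\omega_0.$$
Apply this to $2C_*f/\lambda$. Subadditivity of $K$ gives $\Psi_\mu(2C_*t)\lesssim\Psi_\mu(t)$, and (5.3) follows. ∎

The function $K$ cannot be improved for any modulus, even for perturbations of the Laplacian. Let $\sigma$ denote surface measure.

**Theorem 5.3.** Let $\Omega$ be smooth, with a flat boundary piece. There is $\mu_0>0$ with the following property. For every nondecreasing $\vartheta$ that is square Dini but not Dini, there are a symmetric matrix $A$ with $|A-I|\le\min(\frac12,\vartheta(\delta))$ and a function $f\ge0$ such that
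$$\int\Psi_{\mu_0}(f)\,d\sigma<\infty,\qquad\int f\,d\omega_A=\infty.$$

By the Fatou theorem of [6], no nonnegative solution has nontangential limit $f$. As in [5, 17], we build the operator from a prescribed boundary measure.

*Proof.* Use coordinates $(x,t)\in\mathbb R^n\times\mathbb R$ in which $\Omega=\{t>0\}$ near the origin, and write $\xi=x_1$.

**Step 1: an explicit solution.** Let $w_j=c_0\vartheta(16^{-j})$ for $j\ge j_0$, where $c_0$ is a small absolute constant. Take $j_0$ so large that $w_j\le\frac12$. All sums and products over $j$ start at $j_0$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Define
$$R_J(\xi)=\prod_{j\le J}(1+w_j\cos4^j\xi),\qquad h(\xi,t)=\prod_j\big(1+w_j\chi(4^jt)\cos4^j\xi\big),\qquad U=th.$$

Given $t$, let $J$ be the largest integer with $4^Jt<2$. If $J<j_0$, then $h=1$, and we put $\phi=0$. Otherwise
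$$h=R_{J-1}\cdot\big(1+w_J\chi(4^Jt)\cos4^J\xi\big),$$
and we put
$$\phi=-w_J\chi'(4^Jt)\operatorname{Im}\Big[e^{\mathrm i4^J\xi}\sum_{l\ge0}(\mathrm i4^{-J})^lR_{J-1}^{(l)}(\xi)\Big].$$
Since $w_j\le\frac12$, the Leibniz rule gives $|R_{J-1}^{(l)}|\le(4^J/3)^lR_{J-1}$. So the series converges and $|\phi|\lesssim w_Jh$.

The $\xi$-derivative of the bracket telescopes to $\mathrm i4^Je^{\mathrm i4^J\xi}R_{J-1}$. Hence $\phi_\xi=-h_t$, and the smooth field $\Xi=(\phi,0,\dots,0,h)$ is divergence free. Moreover,
$$\frac{|\phi|+t|\nabla h|}h\lesssim\sum_{j\le J}w_j4^{j-J}\lesssim c_0\vartheta(t)+\sqrt t.\tag{5.6}$$
For the last step, note that $w_j\le c_0\vartheta(t)$ when $j\ge(J+1)/2$, while the other terms sum to $O(2^{-J})$. The constants in (5.6) are absolute.

Put $p=\nabla U$ and $q=\Xi-p$. For small $t$ we have $|p|\ge h/2$, and the symmetric matrix
$$T=\frac{q\otimes p+p\otimes q}{|p|^2}-\frac{(p\cdot q)\,p\otimes p}{|p|^4}$$
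satisfies $(I+T)\nabla U=\Xi$ and $|T|\le3|q|/|p|$. We choose $c_0$ so that $|T|\le\vartheta(t)+C\sqrt t$.

Choose $r_0$, independently of $j_0$, so that $|T|\le\frac12$ and $\delta=t$ in $B(0,r_0)\cap\Omega$. In this set define
$$\tilde A=I+T,\qquad A=I+\frac{\vartheta(t)}{\vartheta(t)+C\sqrt t}\,T,$$
and let $\tilde A=A=I$ elsewhere. Then $A$ satisfies the required bound, and $|A-\tilde A|\le C\sqrt\delta$. This last modulus is Dini, so $\omega_A\approx\omega_{\tilde A}$ by (5.1).

The function $U$ is a positive solution for $\tilde A$ in $B(0,r_0)\cap\Omega$. It vanishes continuously at $t=0$, because $h\le(3/2)^J$. By the boundary Harnack principle [6], it is comparable to the Green function of $\tilde A$ near the origin. Since $h(\xi,4^{-J})=R_J(\xi)$, (F3) gives
$$\omega_A(\Delta(x,4^{-J}))\approx4^{-Jn}R_J(x_1)\tag{5.7}$$
for $|x|<r_0/4$ and large $J$. Fix $j_0$ so large that $3Q_0\subset\Delta(0,r_0/4)$, where $Q_0\subset\mathbb R^n$ is the cube of side $2\pi4^{-j_0}$ centered at $0$. In (5.7) and below, implicit constants and constants $C$ may depend on $\vartheta$ and $\Omega$.

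**Step 2: test data.** For $0\le b_j\le\frac12$, let $g=\prod_{j\le J}(1+b_j\cos4^j\xi)$. A sum $\sum\epsilon_j4^j$ with integers $|\epsilon_j|\le2$ vanishes only if every $\epsilon_j$ does. Writing $\langle\cdot\rangle$ for the mean over a period, we therefore have
$$\langle g\rangle=1,\qquad\langle g^2\rangle=\prod(1+b_j^2/2),\qquad\langle gR_J\rangle=\prod(1+b_jw_j/2).$$

For an integer $s\ge1$, put
$$\Sigma_1=\sum_{j<j_0+s}w_j,\qquad\Sigma_2=\Big(\sum_{j\ge j_0+s}w_j^2\Big)^{1/2}>0.$$
Take $b_j=\frac12$ for $j<j_0+s$, and $b_j=\min(\frac12,\sqrt s\,w_j/\Sigma_2)$ otherwise. Then $\sum b_j^2\le2s$.

If $\sqrt s\,w_{j_0+s}\le\Sigma_2/2$, then $\sum b_jw_j=\Sigma_1/2+\sqrt s\,\Sigma_2$. If not, then $\sqrt s\,\Sigma_2<2sw_{j_0+s}\le2\Sigma_1$. In both cases
$$\sum b_jw_j\ge\tfrac16(\Sigma_1+\sqrt s\,\Sigma_2).$$
Taking $r=16^{-j_0-s}$ in the definition of $K$ gives
$$K(s)\le C+c_0^{-1}(\log16)(\Sigma_1+\sqrt s\,\Sigma_2).$$
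For $J$ large, depending on $s$, it follows that $\langle gR_J\rangle\gtrsim e^{c_1K(s)}$ with an absolute constant $c_1>0$.

Let $g_s=g\mathbf 1_{3Q_0}$. Since $|(\log g)'|\le\frac434^J$, the function $g$ varies by a bounded factor on balls of radius $4^{-J}$. Fubini's theorem and (5.7) then give
$$\int g_s\,d\omega_A\gtrsim e^{c_1K(s)}.$$

Let $\mu_0=\min(1,c_1/4)$. Then $\Psi_{\mu_0}(t)\lesssim t^{3/2}$ for $t\ge1$. Splitting at $g=e^{4s}$ and using $\langle g^2\rangle\le e^s$, we obtain
$$\int\Psi_{\mu_0}(g_s)\,d\sigma\lesssim e^{\mu_0K(4s)}+e^{-2s}\langle g^2\rangle\lesssim e^{c_1K(s)/2}.$$

**Step 3: a single datum.** Since $K$ is unbounded, we can choose $s_i$ with $e^{c_1K(s_i)/2}\ge4^i$. Put
$$\theta_i=2^{-i}e^{-c_1K(s_i)/2},\qquad f=\sup_i\theta_ig_{s_i}.$$
The function $\Psi_{\mu_0}(t)/t$ is nondecreasing, so $\Psi_{\mu_0}(f)\le\sum_i\theta_i\Psi_{\mu_0}(g_{s_i})\in L^1(\sigma)$. On the other hand, $\int f\,d\omega_A\gtrsim2^i$ for every $i$. ∎

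## 6. The case of square Dini oscillation in a smooth domain

We now consider a single elliptic matrix $A_1=A$ and assume

**(A4)** $\Omega$ is smooth, and the essential oscillation of $A$ on $B(Y,\delta(Y)/2)$ is at most $\vartheta(\delta(Y))$, where $\vartheta$ is nondecreasing and square Dini.

Every matrix with modulus of continuity $\vartheta$ satisfies this oscillation bound.

**Theorem 6.1.** Under (A4), the conclusions of Theorem 5.1 hold with $\sigma$ in place of $\omega_0$. The constants may depend on $\Omega$ and $\vartheta$.

*Proof.* We construct a nearby operator that has an adjoint solution comparable to $\delta$. A similar normalization is obtained in [18] by a change of variables.

Let $g$ be the Green function of the Laplacian with pole $X_0$. In a strip along $\partial\Omega$, we have $g\approx\delta$, and $e=\nabla g$ is smooth and divergence free with $|e|\approx1$. Let $\bar A(Y)$ be the mollification of $A$ at scale $cg(Y)\le\delta(Y)/2$. Then $\bar A$ is elliptic and
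$$|A-\bar A|+\delta|\nabla\bar A|\lesssim\vartheta(\delta).$$
Define
$$b=\frac{|e|^2}{\bar Ae\cdot e},\qquad W=bg,\qquad v=\frac{b\bar A^Te-e}{|e|^2},\qquad\Xi_i=e_i+\sum_j\partial_j\big(g(v_ie_j-e_iv_j)\big).$$
The field $\Xi$ is divergence free by antisymmetry. Since $v\cdot e=0$, both $\Xi$ and $A^T\nabla W$ equal $b\bar A^Te+O(\vartheta(\delta)+\delta)$.

In a sufficiently thin strip, $|\nabla W|\approx1$. There we set
$$A_0^T=A^T+\frac{(\Xi-A^T\nabla W)\otimes\nabla W}{|\nabla W|^2},$$
and we let $A_0=A$ elsewhere. Then $A_0$ is elliptic with constant $2\Lambda$, and $|A-A_0|\lesssim\vartheta(\delta)+\delta$.

In the strip, $A_0^T\nabla W=\Xi$, so $W$ is an adjoint solution. By the maximum principle, $G(X_0,\cdot)\approx W\approx\delta$ near $\partial\Omega$. By (F3), $\omega_0\approx\sigma$.

Now apply Theorem 5.1 with the modulus $C(\vartheta(t)+t)$. By (5.4), its function $K$ is at most $C(1+K)$. ∎

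**Remark 6.2.** Theorem 5.3, applied to $\frac12\vartheta(t/2)$, produces a matrix satisfying (A4). So Theorem 6.1 is optimal in the same sense.

## 7. Conclusion

Call a class of data *admissible* for $\vartheta$ if (1.1) converges for every datum in the class and every pair of operators satisfying (1.2). Here the structural constants are fixed, with $\Lambda\ge2$, and are large enough to allow the domain of Theorem 5.3. Sections 5 and 6 give the following picture.

**Theorem 7.1.** Let $\vartheta(t)=(\log(e/t))^{-a}$ in (i)–(iii).

(i) If $a>1$, then $L^1$ is admissible.

(ii) If $a=1$, then $L(\log L)^\mu$ is admissible for large $\mu$, and not for small $\mu$.

(iii) If $\frac12<a<1$, the same holds for $L\exp(\mu(\log L)^{1-a})$.

(iv) If $\vartheta(t)=(\log(e/t))^{-1/2}(\log\log(e^e/t))^{-b}$ with $b>\frac12$, the same holds for
$$L\exp\big(\mu\sqrt{\log L}\,(\log\log L)^{1/2-b}\big).$$

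(v) For every $\mu>0$, the class $L\exp(\mu\sqrt{\log L})$ is admissible for all square Dini moduli. No class $L\exp(\eta(\log L))$, with $\eta\geq0$ continuous and $\eta(s)=o(\sqrt s)$, has this property.

The same statements hold for the operators of Section 6, with integrability measured by $\sigma$.

*Proof.* By (5.4), in cases (i)–(iv) the function $K(s)$ is comparable for large $s$ to
$$1,\qquad\log s,\qquad s^{1-a},\qquad\sqrt s\,(\log s)^{1/2-b},$$
respectively. Apply Theorems 5.1 and 5.3.

The first part of (v) follows from $K(s)=o(\sqrt s)$. For the second, choose a convex, decreasing $C^1$ function $v$ on $[0,\infty)$ that tends to $0$ so slowly that $sv(s)/(1+\eta(s)^2)\to\infty$. Define $\vartheta(e^{-s})^2=-v'(s)$. Then $\vartheta$ is nondecreasing and $V(e^{-s})=v(s)$. By (5.4), $1+\eta=o(K)$, so Theorem 5.3 applies.

The last sentence of the theorem follows from Theorem 6.1 and Remark 6.2. ∎

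Two points remain open. We have not determined the critical value of $\mu$ in (ii)–(iv). We also do not know whether (A1) can be removed from Theorem 3.1 when $S$ is unbounded.

## References

[1] M. Akman, S. Hofmann, J. M. Martell, T. Toro. Perturbation of elliptic operators in 1-sided NTA domains satisfying the capacity density condition. arXiv:1901.08261.

[2] A. Ancona. First eigenvalues and comparison of Green's functions for elliptic operators on manifolds or domains. J. Anal. Math. 72 (1997), 45–92.

[3] S. Bortz, M. Egert, O. Saari. Carleson conditions for weights: the quantitative small constant case. arXiv:2107.14217.

[4] S. Bortz, T. Toro, Z. Zhao. Elliptic measures for Dahlberg–Kenig–Pipher operators: asymptotically optimal estimates. arXiv:2105.12200.

[5] L. Caffarelli, E. Fabes, C. Kenig. Completely singular elliptic-harmonic measures. Indiana Univ. Math. J. 30 (1981), 917–924.

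[6] L. Caffarelli, E. Fabes, S. Mortola, S. Salsa. Boundary behavior of nonnegative solutions of elliptic operators in divergence form. Indiana Univ. Math. J. 30 (1981), 621–640.

[7] M. Cao, Ó. Domínguez, J. M. Martell, P. Tradacete. On the $A_\infty$ condition for elliptic operators in 1-sided nontangentially accessible domains satisfying the capacity density condition. Forum Math. Sigma 10 (2022).

[8] M. Cao, P. Hidalgo-Palencia, J. M. Martell. Carleson measure estimates, corona decompositions, and perturbation of elliptic operators without connectivity. arXiv:2202.06363.

[9] L. Carleson. On mappings, conformal at the boundary. J. Anal. Math. 19 (1967), 1–13.

[10] S.-Y. A. Chang, J. M. Wilson, T. H. Wolff. Some weighted norm inequalities concerning the Schrödinger operators. Comment. Math. Helv. 60 (1985), 217–246.

[11] B. Dahlberg. On the absolute continuity of elliptic measures. Amer. J. Math. 108 (1986), 1119–1138.

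[12] E. Dyn'kin. Estimates for asymptotically conformal mappings. Ann. Acad. Sci. Fenn. Math. 22 (1997), 275–304.

[13] L. Escauriaza. The $L^p$ Dirichlet problem for small perturbations of the Laplacian. Israel J. Math. 94 (1996), 353–366.

[14] E. Fabes, D. Jerison, C. Kenig. Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure. Ann. of Math. 119 (1984), 121–141.

[15] S. Fan, Y. Hu, S. Tang. Existence, uniqueness and comparison theorem on unbounded solutions of scalar super-linear BSDEs. arXiv preprint, 2021.

[16] R. Fefferman. A criterion for the absolute continuity of the harmonic measure associated with an elliptic operator. J. Amer. Math. Soc. 2 (1989), 127–135.

[17] R. Fefferman, C. Kenig, J. Pipher. The theory of weights and the Dirichlet problem for elliptic equations. Ann. of Math. 134 (1991), 65–124.

[18] J. Feneuil. A change of variable for Dahlberg–Kenig–Pipher operators. Proc. Amer. Math. Soc. 150 (2022).

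[19] J. Feneuil, B. Poggi. Generalized Carleson perturbations of elliptic operators and applications. arXiv:2011.06574.

[20] M. Frazier, F. Nazarov, I. Verbitsky. Global estimates for kernels of Neumann series and Green's functions. J. London Math. Soc. 90 (2014), 903–918.

[21] M. J. González, A. Nicolau. Multiplicative square functions. Rev. Mat. Iberoam. 20 (2004), 673–736.

[22] M. Grüter, K.-O. Widman. The Green function for uniformly elliptic equations. Manuscripta Math. 37 (1982), 303–342.

[23] D. Jerison, C. Kenig. Boundary behavior of harmonic functions in non-tangentially accessible domains. Adv. Math. 46 (1982), 80–147.

[24] V. Kozlov, V. Maz'ya. Asymptotic formula for solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients near the boundary. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 551–600.

[25] E. Milakis, J. Pipher, T. Toro. Perturbations of elliptic operators in chord arc domains. arXiv:1210.5591.

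[26] S. J. Montgomery-Smith. The distribution of Rademacher sums. Proc. Amer. Math. Soc. 109 (1990), 517–522.
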